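\documentclass[11pt,a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{clm}{Claim}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}
\title{The degree-truncated choice number of 3-connected planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $G$ is degree-truncated $k$-choosable if it can be properly coloured from any lists that give each vertex $v$ at least $\min\{d_G(v),k\}$ colours. Richter asked whether $k=6$ works for all 3-connected non-complete planar graphs. Zhou, Zhu and Zhu showed that $7$ is not enough and that $16$ is, and later work narrowed the optimal constant to $10$ or $11$. We prove that it is $10$. More strongly, every 3-connected non-complete planar graph is degree-truncated $10$-Alon--Tarsi, and hence degree-truncated $10$-paintable. For these two stronger properties the previous bound was $15$, and $10$ is again optimal.
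\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph and $f:V(G)\to\mathbb N$. We call $G$ \emph{$f$-choosable} if, whenever each vertex $v$ is given a list $L(v)$ of at least $f(v)$ colours, there is a proper colouring that takes the colour of each vertex from its list. We regard every vertex also as a variable, and write
$$P_G=\prod_{uv\in E(G)}(u-v)$$
for the graph polynomial, whose sign will not matter. A monomial \emph{occurs} in a polynomial if its coefficient is non-zero. We call $G$ \emph{$f$-Alon--Tarsi}, or \emph{$f$-AT}, if some monomial $\prod_v v^{e(v)}$ with $e(v)<f(v)$ for all $v$ occurs in $P_G$. An $f$-AT graph is $f$-choosable \cite{AT}. It is even $f$-paintable, that is, $f$-choosable when the lists are revealed on-line \cite{Schauz}.

A \emph{Gallai-tree} is a connected graph all of whose blocks are complete graphs or odd cycles. These are exactly the connected graphs that are not $d_G$-choosable \cite{Borodin,ERT}. Hladk\'y, Kr\'al' and Schauz \cite{HKS} proved the following stronger form.

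\begin{theorem}\label{thm-degree}
Every connected graph $G$ that is not a Gallai-tree is $d_G$-AT.
\end{theorem}

\begin{definition}
Let $f(v)=\min\{d_G(v),k\}$. We say that $G$ is \emph{degree-truncated $k$-choosable}, \emph{degree-truncated $k$-paintable} or \emph{degree-truncated $k$-AT} if it is $f$-choosable, $f$-paintable or $f$-AT, respectively.
\end{definition}

No single $k$ works for all 2-connected planar graphs other than Gallai-trees, as $K_{2,k^2}$ shows. Let $\mathcal P$ be the family of 3-connected non-complete planar graphs. Richter (see \cite{Hutchinson}) asked whether all members of $\mathcal P$ are degree-truncated $6$-choosable. Early work on the question treated outerplanar graphs \cite{Hutchinson}, and $K_5$-minor free graphs in which the components formed by vertices of small degree are far apart \cite{CPTV}.

Let $k^*$ be the least $k$ for which all members of $\mathcal P$ are degree-truncated $k$-choosable. Zhou, Zhu and Zhu \cite{ZZZ} proved that $8\le k^*\le16$, with an upper bound that also holds for DP-colouring. Jiang, Xu, Xu and Zhu \cite{JXXZ} improved this to $9\le k^*\le 12$. The best bounds so far are $10\le k^*\le 11$ \cite{XZZZ}; see \cite{Zhou}. For paintability and the Alon--Tarsi property, the best upper bound was $15$ \cite{ZZZ2}. Our main result closes all three gaps.

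\begin{theorem}\label{thm-main}
Every 3-connected non-complete planar graph is degree-truncated $10$-AT.
\end{theorem}

\begin{cor}\label{cor-main}
The least $k$ such that every member of $\mathcal P$ is degree-truncated $k$-choosable is $10$. The same holds with ``$k$-paintable'' or ``$k$-AT'' in place of ``$k$-choosable''.
\end{cor}

Our method is algebraic and does not apply to DP-colouring, for which we do not improve the bound $15$ of \cite{ZZZ2}.

As in \cite{ZZZ}, we split the vertices into those of small and large degree, and arrange that each face of the subgraph of large vertices contains at most one component of small vertices. The proofs in \cite{ZZZ,JXXZ} protect such a component by excluding a few colours at vertices of the face. We instead replace the component by an ideal of polynomials in the vertices of the face, and multiply the graph polynomial by a suitable member of the product of these ideals. This member is found by the induction of Thomassen \cite{Thomassen}, in the polynomial form due to Zhu \cite{Zhu}. The saving comes from treating all faces around the deleted vertex together (Lemma \ref{lem-fan}). That step was suggested by the cancellation argument of Grytczuk and Zhu \cite{GZ}, and it uses the device of replacing a factor $u-v$ by its multiple $u^j-v^j$, as in Kozik and Podkanowicz \cite{KP}.

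\section{A 3-connected planar graph that is not degree-truncated 9-choosable}

The lower bound in Corollary \ref{cor-main} is due to \cite{XZZZ}. We include a short proof for completeness. It uses a six-vertex gadget from \cite{JXXZ}.

\begin{theorem}\label{thm-example}
Some member of $\mathcal P$ is not degree-truncated $9$-choosable.
\end{theorem}

\begin{proof}
Let $wpp'$ be a triangular face of a 3-connected plane graph. Inside it, add a vertex $s_3$ adjacent to $w,p,p'$, subdivide $s_3p'$ by a vertex $t_3$, and join $t_3$ to $w$. Then add $s_2$ adjacent to $w,p,s_3$, and $s_1$ adjacent to $p,s_2,s_3$. Likewise add $t_2$ adjacent to $w,p',t_3$, and $t_1$ adjacent to $p',t_2,t_3$. Each step preserves planarity and 3-connectivity.

Let $S,T$ be 3-subsets of $\{1,\dots,7\}$, and let $c\notin\{0,1,\dots,7\}$ be a colour. Give $s_1,s_2,s_3$ the lists $S$, $S\cup\{c\}$, $S\cup\{c,0\}$, and give $t_1,t_2,t_3$ the lists $T$, $T\cup\{c\}$, $T\cup\{c,0\}$. The list sizes equal the degrees. If $w$ has colour $c$ and $p$ has a colour in $S$, then $s_3$ must have colour $0$, and similarly for $p'$, $T$ and $t_3$. So when $w$ has colour $c$, the gadget forbids $S\times T$ on $(p,p')$.

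Take adjacent vertices $x,y$ and join both to every vertex of a path with $72\cdot6$ vertices. This graph is a plane triangulation. Give $x$ and $y$ a common list of nine colours, disjoint from $\{0,\dots,7\}$. To each of the $72$ ordered pairs $(a,b)$ of distinct colours from this list, assign its own subpath $p_1\dots p_6$, whose vertices get the list $\{a,b,1,\dots,7\}$. Insert gadgets in the faces $xp_ip_{i+1}$ (with $c=a$) and $yp_ip_{i+1}$ (with $c=b$) as follows, where $123$ stands for $\{1,2,3\}$.
\[
\begin{array}{c|c|c|c}
i& xp_ip_{i+1}& yp_ip_{i+1}&\text{colours left for }p_{i+1}\\ \hline
1&123\times567&456\times567&123456\\
2&123\times567&456\times567&1234\\
3&123\times456&234\times156&237\\
4&237\times234&237\times567&1\\
5&123\times234&123\times567&\text{none}
\end{array}
\]
Suppose $x$ and $y$ are coloured $a$ and $b$. Then the corresponding $p_i$ have colours in $\{1,\dots,7\}$, and the last column follows row by row, using the gadgets and the edge $p_ip_{i+1}$. So no proper colouring from these lists exists.
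\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

Suppose the theorem fails. Choose a counterexample $G$ with as few vertices as possible and then with as many edges as possible, and embed it in the plane. Put
$$V_1=\{v:d_G(v)\le9\},\qquad V_2=\{v:d_G(v)\ge10\}.$$
Since $G$ is not a Gallai-tree, Theorem \ref{thm-degree} gives $V_2\neq\emptyset$. For a face $\theta$ of a plane graph, $V(\theta)$ is the set of vertices on its boundary. The following properties hold, the last two being as in \cite{ZZZ,JXXZ}.

\begin{enumerate}
\item[(A1)] No vertex of degree $3$ has three pairwise adjacent neighbours in $V_1$.
\item[(A2)] Two vertices of $V_2$ on a common face of $G$ are adjacent.
\item[(A3)] A face $\theta$ of $G[V_2]$ contains at most one component of $G[V_1]$. If it contains a component $Q$, then the neighbours of $Q$ in $V_2$ are exactly the vertices of $V(\theta)$.
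\end{enumerate}

If $s$ violates (A1), then $G-s\in\mathcal P$, so $G-s$ is degree-truncated $10$-AT. The terms of $P_G$ not involving $s$ form the polynomial $\pm P_{G-s}\prod_{q\in N_G(s)}q$. As $N_G(s)\subseteq V_1$, it follows that $G$ is degree-truncated $10$-AT, a contradiction.

If (A2) fails, add the missing edge. The values $\min\{d(v),10\}$ do not change, and $P_G$ divides the new graph polynomial. This contradicts the choice of $G$.

For (A3), recall that every face of $G$ is bounded by an induced cycle. By (A2), this cycle either is a triangle of $G[V_2]$, or has at most two vertices in $V_2$, consecutive if there are two. In the second case its vertices in $V_1$ induce a connected graph, which is adjacent to each of its vertices in $V_2$. If $\theta$ contains a vertex of $V_1$, then all faces of $G$ inside $\theta$ are of the second kind. One can pass between any two of them by crossing edges that have an end in $V_1$. This proves (A3).

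For a set $X$ of variables, $(X)$ denotes the ideal it generates. Sums and products of ideals are taken in the ring of polynomials in all the variables concerned.

\begin{definition}
Let $\theta$ be a face of $G[V_2]$ containing a component $Q$ of $G[V_1]$. Let $R_Q$ be the product of the factors of $P_G$ that belong to edges with at least one end in $Q$. View $R_Q$ as a polynomial in the variables $V(Q)$ with coefficients in $\QQ[V(\theta)]$. The \emph{face ideal} $I_\theta\subseteq\QQ[V(\theta)]$ is generated by the coefficients in $R_Q$ of the monomials $\prod_{q\in V(Q)}q^{e(q)}$ with $e(q)<d_G(q)$ for all $q$. If $\theta$ contains no vertex of $V_1$, let $I_\theta=(1)$.
\end{definition}

We have $P_G=\pm P_{G[V_2]}\prod_QR_Q$. So the ideal $P_{G[V_2]}\prod_\theta I_\theta$ is generated by the coefficients in $P_G$ of the monomials $\prod_{q\in V_1}q^{e(q)}$ with $e(q)<d_G(q)$. To reach a contradiction, it is therefore enough to prove
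\begin{equation}\label{eq-goal}
P_{G[V_2]}\prod_\theta I_\theta\ \not\subseteq\ (v^{10}:v\in V_2).
\end{equation}

Write $h_j(X)$ for the sum of all monomials of degree $j$ in the variables $X$. For example, $h_2(x,y)=x^2+xy+y^2$.

\begin{definition}
Let $Z$ be a set of three variables. An ideal $J\subseteq\QQ[Z]$ is \emph{good} if it contains the cube of each variable and, for every labelling $Z=\{v,u,r\}$, either $v\in J$ or both of the following hold:
\begin{enumerate}
\item[(G1)] $J+(v)$ contains all monomials of degree $3$ in $u$ and $r$;
\item[(G2)] $u^2\in J+(v)$, or $r\in J$, or $h_2(v,r)\in J$.
\end{enumerate}
\end{definition}

For a face $\theta$ of a plane graph and an ideal $I\subseteq\QQ[V(\theta)]$, consider the following conditions. The second one applies only when the boundary of $\theta$ is a cycle.
\begin{enumerate}
\item[(F1)] For each non-empty $Y\subseteq V(\theta)$, the ideal $I+(V(\theta)-Y)$ contains $\prod_{y\in Y}y^4$. If $Y=\{y\}$, it contains $y^3$.
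\item[(F2)] For each set $Z$ of three consecutive vertices of the boundary cycle, the ideal
$$\Big\{g\in\QQ[Z]:\ g\prod_{w\in V(\theta)-Z}w^4\in I\Big\}$$
is good.
\end{enumerate}
The ideal $(1)$ satisfies both conditions. We need two lemmas, which are proved in the next two sections.

\begin{lem}\label{lem-face}
For every face $\theta$ of $G[V_2]$, the ideal $I_\theta$ satisfies (F1). If the boundary of $\theta$ is a cycle, then $I_\theta$ also satisfies (F2).
\end{lem}

\begin{definition}
Let $\Gamma$ be a plane graph with a specified \emph{root edge} $v_1v_2$ on the boundary of its infinite face. A monomial is \emph{admissible} if its exponent is $0$ at $v_1$ and $v_2$, at most $5$ at the other vertices of the infinite face, and at most $9$ elsewhere.
\end{definition}

\begin{lem}\label{lem-plane}
Let $\Gamma$ be a connected plane graph with root edge $v_1v_2$. Suppose each finite face $\theta$ is given an ideal $I_\theta\subseteq \QQ[V(\theta)]$ satisfying (F1). Suppose also that $I_\theta$ satisfies (F2) whenever the boundary of $\theta$ is a cycle not containing the root edge. Then there is $g\in\prod_{\theta\text{ finite}}I_\theta$ such that an admissible monomial occurs in $gP_{\Gamma-v_1v_2}$.
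\end{lem}

We now deduce \eqref{eq-goal}. If $V_2=\{y\}$, then $y^3$ lies in the only face ideal, and we are done. Otherwise, obtain a connected plane graph $\Gamma$ from $G[V_2]$ by repeatedly joining two components by an edge, ignoring the vertices of $V_1$. This splits no face and changes no set $V(\theta)$. The new edges lie on no cycle, so a face of $\Gamma$ bounded by a cycle has the same boundary in $G[V_2]$. By Lemma \ref{lem-face}, we may apply Lemma \ref{lem-plane} with any root edge $v_1v_2$ on the infinite face $\theta^*$. We obtain $g$ and an admissible monomial $M$ occurring in $gP_{\Gamma-v_1v_2}$.

Since $v_1$ does not divide $M$, the monomial $v_2M$ occurs in $gP_\Gamma$. By (F1), $g^*=\prod_{y\in V(\theta^*)}y^4$ belongs to $I_{\theta^*}$. The monomial $g^*v_2M$ occurs in $g^*gP_\Gamma$, and all its exponents are at most $9$. As $P_{G[V_2]}$ divides $P_\Gamma$, this proves \eqref{eq-goal}. Theorem \ref{thm-main} is thus reduced to Lemmas \ref{lem-face} and \ref{lem-plane}.

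\section{Proof of Lemma \ref{lem-face}}

We begin with four algebraic lemmas. All rings are commutative.

\begin{lem}\label{lem-good}
An ideal $J\subseteq\QQ[x,y,z]$ containing $x^3,y^3,z^3$ is good if, up to a permutation of the variables, it contains one of the following:
\begin{enumerate}
\item[(a)] $x$;
\item[(b)] $h_2(x,y)$ and $h_2(x,z)$;
\item[(c)] two linearly independent linear forms;
\item[(d)] $h_2(x,y)$, $z-\alpha x-\beta y$ and $z^2-\alpha x^2-\beta y^2$, for some $\alpha,\beta\in\QQ$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a labelling $\{v,u,r\}$ of the variables. Case (a) is immediate.

(b) If $v=x$, then $y^2,z^2\in J+(v)$, which gives (G1) and (G2). If $v\neq x$, say $v=y$, then $J+(v)$ contains $x^2$, $x^2+xz+z^2$ and $z^3$. This gives (G1). For (G2), use $x^2\in J+(v)$ when $u=x$, and $h_2(v,x)\in J$ when $r=x$.

(c) Either $v$ is in the span of the two forms, or $u,r\in J+(v)$.

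(d) If $\alpha=\beta=0$, then (a) applies. Suppose exactly one of them is zero, say $\beta=0$. If $\alpha=1$, then $h_2(y,z)\in J$. If $\alpha\ne1$, then $(\alpha^2-\alpha)x^2\in J$, so $x^2\in J$ and $h_2(x,z)\in J$. In both cases (b) applies. Finally suppose $\alpha\beta\neq0$. Modulo $J+(v)$, the variables $u,r$ are non-zero rational multiples of each other. Since $h_2$ is positive definite, $h_2(x,y)$ becomes a non-zero multiple of $u^2$. So $J+(v)$ contains $u^2,ur,r^2$.
\end{proof}

\begin{lem}\label{lem-unit}
Let $S$ be a ring, and let $A,D\in S[T]$ satisfy $AD=1$, $D(0)=1$, $\deg A\le n$ and $\deg D\le d$, where $n\geq1$. If $a$ is the coefficient of $T^n$ in $A$, then $a^{d+1}=0$ and $a^d(D-1)=0$.
\end{lem}

\begin{proof}
This is the standard argument for units of a polynomial ring. Write $D=\sum_jd_jT^j$. The coefficient of $T^{n+j}$ in $AD$ is zero, so $ad_j$ is a combination of the $d_i$ with $i>j$. By downward induction, $a^{d-j+1}d_j=0$ for $j=d,\dots,0$.
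\end{proof}

The next two lemmas are an analogue, over a ring, of the description of uncolourable degree lists in \cite{Borodin,ERT}. The roots of a polynomial play the role of a list.

\begin{definition}
Let $Q$ be a connected graph and $S$ a ring. A family $(b_q)_{q\in V(Q)}$ of monic polynomials in $S[t]$ is \emph{bad} for $Q$ if $\deg b_q=d_Q(q)$ for all $q$, and $P_Q$ lies in the ideal $(b_q(q):q\in V(Q))$ of $S[V(Q)]$.
\end{definition}

\begin{lem}\label{lem-divide}
Let $Q$ be a connected graph. For $q\in V(Q)$, let $a_q,\ell_q\in S[t]$ be monic with $\deg\ell_q=\deg a_q+d_Q(q)$. If $P_Q\prod_qa_q(q)\in(\ell_q(q):q\in V(Q))$, then each $a_q$ divides $\ell_q$, and the family $(\ell_q/a_q)$ is bad for $Q$.
\end{lem}

\begin{proof}
Write $\ell_q=a_qb_q+\rho_q$ with $\deg\rho_q<\deg a_q$. For $g\in S[t]$ of degree at most $d_Q(q)$, let $\alpha_q(g)$ be the remainder of $a_qg$ modulo $\ell_q$, and let $\beta_q(g)$ be the remainder of $g$ modulo $b_q$. Then $g=\kappa b_q+\beta_q(g)$ for some $\kappa\in S$, and
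\begin{equation}\label{eq-rem}
\alpha_q(g)=a_q\beta_q(g)-\kappa\rho_q.
\end{equation}
So $\beta_q$ is $\alpha_q$ followed by an $S$-linear map, namely taking the quotient on division by $a_q$.

The polynomial $P_Q$ has degree at most $d_Q(q)$ in $q$. By hypothesis it becomes zero when $\alpha_q$ is applied in each variable $q$. It therefore still becomes zero if any of the maps $\alpha_q$ are replaced by $\beta_q$. Replacing all of them shows that $(b_q)$ is bad.

Now fix $q_0$, and let $P'$ be obtained from $P_Q$ by applying $\beta_q$ for every $q\neq q_0$. Regard $P'$ as a polynomial in these $q$ with coefficients in $S[q_0]$. Then $\alpha_{q_0}$ sends every coefficient to zero.

Order $V(Q)$, starting with $q_0$, so that every other vertex has an earlier neighbour. Let $e(q)$ be the number of later neighbours of $q$. Then $e(q_0)=d_Q(q_0)$, and $e(q)<d_Q(q)$ for $q\ne q_0$. The monomial $\prod_qq^{e(q)}$ is the lexicographically largest one in $P_Q$ and has coefficient $\pm1$. It has the same coefficient in $P'$, since $P_Q$ is homogeneous and each $\beta_q$ either fixes a monomial or replaces it by terms of smaller degree. Hence some coefficient of $P'$ is $\pm g$, with $g$ monic of degree $d_Q(q_0)$. By \eqref{eq-rem} with $\kappa=1$, the monic polynomial $a_{q_0}$ divides $\rho_{q_0}$. Thus $\rho_{q_0}=0$.
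\end{proof}

Every block $B$ of a Gallai-tree is regular, and we denote its degree by $\delta_B$. A \emph{leaf block} is a block containing at most one cut-vertex, called its \emph{root}. We write $U(B)$ for the set of vertices of a leaf block $B$ that are not cut-vertices. A graph with only one block, including a single vertex, is its own leaf block and has no root.

\begin{lem}\label{lem-blocks}
If $(b_q)$ is bad for a Gallai-tree $Q$, then there are monic polynomials $c_B\in S[t]$ of degree $\delta_B$, one for each block $B$, such that $b_q=\prod_{B\ni q}c_B$ for all $q$.
\end{lem}

\begin{proof}
We use induction on $|V(Q)|$, the case of one vertex being trivial.

Let $s$ be a non-cut vertex, and let $\gamma$ be a root of $b_s$ in a ring containing $S$. Substitute $s=\gamma$ and apply Lemma \ref{lem-divide} to $Q-s$. This shows that $t-\gamma$ divides $b_q$ for every neighbour $q$ of $s$, and that dividing these polynomials by $t-\gamma$ gives a bad family for $Q-s$. Call this operation \emph{deleting $s$ with $\gamma$}. Taking for $\gamma$ the class of $t$ in $S[t]/(b_s)$, we see that $b_s$ divides $b_q$ for every neighbour $q$. In particular, adjacent non-cut vertices have the same polynomial.

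Let $B$ be a leaf block with root $q_0$; if $Q=B$, let $q_0$ be any vertex. Let $s_1\dots s_n$ be a Hamilton path of $B-q_0$. All the $s_i$ have the same polynomial $c_B$. Pass to a ring $S'\supseteq S$ in which $c_B=\prod_{i=1}^{\delta_B}(t-\gamma_i)$.

If $B$ is complete, delete $s_1,\dots,s_n$ in turn with $\gamma_1,\dots,\gamma_n$. If $B$ is an odd cycle, then $n$ is even, and we delete them with $\gamma_1,\gamma_2,\gamma_1,\gamma_2,\dots,\gamma_2$. In both cases we find that $c_B$ divides $b_{q_0}$, and that replacing $b_{q_0}$ by $b_{q_0}/c_B$ gives a bad family for $Q-\{s_1,\dots,s_n\}$. Division by monic polynomials over $S$ gives the same quotient and remainder over $S'$, so these conclusions hold over $S$. Now apply the induction hypothesis.
\end{proof}

We turn to Lemma \ref{lem-face}. We may assume that $I_\theta\ne(1)$, so $\theta$ contains a component $Q$ of $G[V_1]$. For $q\in V(Q)$, put $N_2(q)=N_G(q)\cap V_2$. If $Q$ is not a Gallai-tree, then by Theorem \ref{thm-degree} some monomial $\prod q^{e(q)}$ with $e(q)<d_Q(q)$ occurs in $P_Q$. The coefficient of $\prod q^{e(q)+|N_2(q)|}$ in $R_Q$ is then a non-zero constant, and $I_\theta=(1)$. So $Q$ is a Gallai-tree.

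Let $S=\QQ[V(\theta)]/I_\theta$. For $X\subseteq V(\theta)$, put
$$A(X)=\prod_{x\in X}(1-xT),\qquad\text{so that}\qquad A(X)^{-1}=\sum_{j\ge0}h_j(X)T^j.$$
By the definition of $I_\theta$, Lemma \ref{lem-divide} applies with $a_q=\prod_{w\in N_2(q)}(t-w)$ and $\ell_q=t^{d_G(q)}$. Lemma \ref{lem-blocks} then gives $a_q\prod_{B\ni q}c_B=t^{d_G(q)}$. Reversing the coefficients, we obtain polynomials $D_B\in S[T]$ with $D_B(0)=1$ and $\deg D_B\le\delta_B$ such that
\begin{equation}\label{eq-key}
A(N_2(q))\prod_{B\ni q}D_B=1\qquad\text{for every }q\in V(Q).
\end{equation}

\medskip\noindent{\bf Proof of (F1).}
Set the variables outside $Y$ equal to zero. Then \eqref{eq-key} holds with $N_Y(q)=N_G(q)\cap Y$ in place of $N_2(q)$.

Suppose a leaf block $B$ has a vertex in $U(B)$ with no neighbour in $Y$. Then $D_B=1$. If some other $s\in U(B)$ has a neighbour in $Y$, then $A(N_Y(s))=1$. So $\prod_{y\in N_Y(s)}y=0$, and we are done. Otherwise $B\ne Q$ by (A3), and we remove $U(B)$ from $Q$. This preserves the identities \eqref{eq-key} and removes no neighbour of $Y$.

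Repeating this, we may assume that for every leaf block $B$, every vertex of $U(B)$ has a neighbour in $Y$. Take such a block $B$ and $s\in U(B)$. By \eqref{eq-key} and Lemma \ref{lem-unit},
$$\prod_{y\in N_Y(s)}y^{\delta_B+1}=0.$$
Planarity gives $\delta_B\le3$, which proves the first assertion. Suppose $Y=\{y\}$ and $B=K_4$. Then $y$ is adjacent to all of $U(B)$, and the root of $B$, if there is one, is joined to $y$ through another leaf block. This gives a $K_5$-minor. So $\delta_B\le2$ when $Y=\{y\}$, and $y^3=0$. \qed

\medskip\noindent{\bf Proof of (F2).}
Let $C$ be the cycle bounding $\theta$, and let $Z$ consist of three consecutive vertices of $C$. Put $W=V(C)-Z$ and $\omega=\prod_{w\in W}w^4$. Let $\bar S$ be the quotient of $S$ by the annihilator of $\omega$. We must show that the kernel $J$ of $\QQ[Z]\to\bar S$ is good. We may assume that $\omega\neq0$ in $S$, since otherwise $J=(1)$. The letters $x,y,z$ will denote the vertices of $Z$ in some order.

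Call two disjoint vertex sets \emph{adjacent} if an edge joins them. We use two consequences of planarity.
\begin{enumerate}
\item[(P1)] Two disjoint connected subsets of $Q$ cannot both be adjacent to each of three disjoint connected subsets of $C$.
\item[(P2)] Let $X_1,X_2,X_3$ be disjoint connected subsets of $Q$. If both $X_1$ and $X_2$ are adjacent to each of $x$, $y$ and $X_3$, then $X_3$ has no neighbour in $C-\{x,y\}$.
\end{enumerate}
A failure of (P1) gives a $K_{3,3}$-minor in the planar graph formed by $C$, $Q$, the edges between them, and a new vertex joined to all of $C$ from the other side. A failure of (P2) gives a $K_{3,3}$-minor with $x,y,X_3$ on one side, and with $X_1$, $X_2$ and a component of $C-\{x,y\}$ on the other.

No leaf block $B$ of $Q$ is a $K_4$. Indeed, by (A1) each vertex of $U(B)$ would be adjacent to $C$. If $Q\neq B$, then the connected graph $Q-U(B)$ is also adjacent to $C$, since $G$ has no cut-vertex. Either way $G$ would have a $K_5$-minor. So $\delta_B\le2$ for every leaf block $B$.

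For $s\in V(Q)$, write $Z_s=N_G(s)\cap Z$ and $W_s=N_G(s)\cap W$.

\begin{clm}\label{clm-W}
Let $B$ be a leaf block of $Q$ and $s\in U(B)$. Then $|Z_s|\ge3-\delta_B$, and $|Z_s|\ge2$ if $W_s\neq\emptyset$. Moreover, in $\bar S[T]$ we have $A(W_s)=1$ and $A(Z_s)D_B=1$.
\end{clm}

\begin{proof}
If $W_s=\emptyset$, this follows from $d_G(s)\ge3$ and \eqref{eq-key}. Suppose $W_s\neq\emptyset$. In $S[T]$ we have $A(W_s)\cdot A(Z_s)D_B=1$, and $A(Z_s)D_B$ has degree at most $d=|Z_s|+\delta_B$. As $\omega\neq0$, Lemma \ref{lem-unit} gives $d\ge4$. In particular $|Z_s|\ge2$.

Suppose $d=5$, so that $B$ is a cycle and $Z_s=Z$. Take another vertex $s'\in U(B)$. If $W_{s'}\neq\emptyset$, then $|Z_{s'}|\ge2$ as above. So $s$ and $s'$ are both adjacent to $W$ and to two common vertices of $Z$, contrary to (P1). Hence $W_{s'}=\emptyset$ and $Z_{s'}\ne\emptyset$. Comparing \eqref{eq-key} at $s$ and at $s'$ gives $A(W_s)A(Z-Z_{s'})=1$ in $S[T]$. Lemma \ref{lem-unit} then gives $\omega=0$, a contradiction.

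Thus $d=4$, and Lemma \ref{lem-unit} gives $\omega\,(A(Z_s)D_B-1)=0$. Both identities follow.
\end{proof}

From now on we calculate in $\bar S$. For $s\in U(B)$, Claim \ref{clm-W} implies that $h_j(Z_s)=0$ for $j>\delta_B$. If $x\in Z_s$ and $|Z_s|+\delta_B\le3$, then $A(x)^{-1}$ has degree at most $2$, so $x^3=0$. Also, by Newton's identities, an equation $\prod_{w\in Z}A(w)^{\mu_w}=1$ with integer exponents implies
\begin{equation}\label{eq-power}
\sum_{w\in Z}\mu_ww^j=0\qquad\text{for all }j\ge1.
\end{equation}
By (A3), every vertex of $Z$ has a neighbour in $Q$.

\medskip\noindent{\bf Case 1} $Q=K_1$ or $Q=K_2$.\medskip

If $Q=K_1$, then $A(Z)=1$. So all cubes vanish and $h_2(x,y)=h_2(x,z)=0$, and Lemma \ref{lem-good}(b) applies.

Suppose $V(Q)=\{s,s'\}$. The sets $Z_s,Z_{s'}$ have size at least $2$ and union $Z$, and by (P1) they are not both equal to $Z$. Say $Z_s=\{x,y\}$, so that $x^3=y^3=h_2(x,y)=0$. If $|Z_{s'}|=2$, then Lemma \ref{lem-good}(b) applies. If $Z_{s'}=Z$, then $A(Z_s)=A(Z_{s'})$ gives $z=0$, and Lemma \ref{lem-good}(a) applies.

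\medskip\noindent{\bf Case 2} $Q$ is an odd cycle.\medskip

The sets $Z_s$ are non-empty and have union $Z$. No set of size at least $2$ equals both $Z_s$ and $Z_{s'}$ for distinct $s,s'$. For $Z$ itself this is (P1). For $\{x,y\}$ it follows from (P2), with $X_3$ a component of $Q-\{s,s'\}$ adjacent to $z$.

Suppose at most two distinct sets appear among the $Z_s$. Then one of them has size at least $2$ and appears at a single vertex $s$, and all other vertices of $Q$ have the same set $\{x\}$. By Claim \ref{clm-W}, these other vertices have no neighbour in $W$. So $\{s,x\}$ is a 2-cut of $G$, which is impossible.

Hence at least three distinct sets appear, and their characteristic vectors are not collinear. All the polynomials $A(Z_s)$ are equal, so \eqref{eq-power} holds for every $\mu$ in some 2-dimensional subspace $\Lambda$ of $\QQ^Z$. Taking $j=1$, we see that $J$ contains two independent linear forms. By Lemma \ref{lem-good}(c), it remains to show that the cubes vanish.

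We may assume that $\Lambda^\perp$ is spanned by $(1,\alpha,\beta)$, so that $y=\alpha x$ and $z=\beta x$. If $x^2=0$, we are done. Otherwise, taking $j=2$ gives $(1,\alpha^2,\beta^2)\in\Lambda^\perp$, and so $\alpha,\beta\in\{0,1\}$. For a vertex $s$ adjacent to $x$, the element $h_3(Z_s)=0$ is then a positive integer multiple of $x^3$. Thus $x^3=y^3=z^3=0$.

\medskip\noindent{\bf Case 3} $Q$ has at least two blocks.\medskip

For a leaf block $B$, let $Z_B=\bigcup_{s\in U(B)}Z_s$. Then $|Z_B|\ge2$. This follows from Claim \ref{clm-W} if $U(B)$ is adjacent to $W$, and from the 3-connectivity of $G$ otherwise.

\begin{clm}\label{clm-pair}
If $Z_B=\{x,y\}$, then $x^3=y^3=0$, and one of $x$, $y$, $x-y$, $h_2(x,y)$ is zero.
\end{clm}

\begin{proof}
If $B=K_2$, then $x^3=y^3=h_2(x,y)=0$. Suppose $B$ is a cycle. The set $Q-U(B)$ is adjacent to $z$. So by (P2), the two neighbours of the root in $B$ are not both adjacent to both $x$ and $y$. Hence we may assume that $Z_s=\{x\}$ for some $s\in U(B)$, which gives $x^3=0$. Choose $s'\in U(B)$ with $y\in Z_{s'}$. The equation $A(Z_s)=A(Z_{s'})$ gives $y=x$ or $y=0$.
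\end{proof}

Take two leaf blocks $B_1,B_2$. Suppose first that $Z_{B_1}=\{x,y\}$ and $Z_{B_2}=\{x,z\}$, and apply Claim \ref{clm-pair} to both. All cubes vanish. If a variable vanishes, use Lemma \ref{lem-good}(a). If $x-y=x-z=0$, use (c). If $h_2(x,y)=h_2(x,z)=0$, use (b). In the remaining case, up to symmetry, $x-y=h_2(x,z)=0$. Then $h_2(y,z)=0$, and (b) applies again.

We may therefore assume that both $Z_{B_1}$ and $Z_{B_2}$ contain $\{x,y\}$. By (P2), the connected set $Q-U(B_1)-U(B_2)$ has no neighbour in $C-\{x,y\}$. So, by symmetry, $z$ is adjacent to some $s\in U(B_1)$. By (P1), $Z_{B_2}=\{x,y\}$.

Let $\mathcal A$ be the group of units of $\bar S[[T]]$ generated by $A(x)$ and $A(y)$. Using Claim \ref{clm-W} for the vertices of $U(B_2)$, we have $A(N_2(q))\in\mathcal A$ for all $q\in V(Q)-U(B_1)$. Root the block tree of $Q$ at $B_1$. Each block $B\neq B_1$ has a vertex $q\notin V(B_1)$ such that all other blocks containing $q$ are descendants of $B$. Applying \eqref{eq-key} at these vertices, from the leaves upwards, shows that $D_B\in\mathcal A$ for all $B\neq B_1$. Then \eqref{eq-key} at the root of $B_1$ gives $D_{B_1}\in\mathcal A$.

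It follows that $A(Z_s)\in\mathcal A$, and so $A(z)\in\mathcal A$. By \eqref{eq-power}, there are integers $\alpha,\beta$ with $z^j=\alpha x^j+\beta y^j$ for all $j\geq1$. Claim \ref{clm-pair}, applied to $B_2$, now shows that all cubes vanish and that one of (a), (c), (d) in Lemma \ref{lem-good} applies. \qed

\medskip
This proves Lemma \ref{lem-face}.

\section{Proof of Lemma \ref{lem-plane}}

The following lemma deals with the faces around one boundary vertex. We write $[v^j]F$ for the coefficient of $v^j$ in $F$, which is a polynomial in the other variables.

\begin{lem}\label{lem-fan}
Let $m\ge1$, and let $J_j\subseteq\QQ[v,u_j,u_{j+1}]$ be a good ideal for $j=0,\dots,m$. Put
$$U=u_1u_2\cdots u_m,\qquad E=\prod_{i=1}^{m+1}(u_i-v).$$
Then there is $g\in J_0J_1\cdots J_m$, not involving $u_0$, such that $[v^4](gE)=U^4$.
\end{lem}

\begin{proof}
Write $r=u_{m+1}$. Let $\mathcal J$ be the set of members of $J_0\cdots J_m$ that do not involve $u_0$, and let $K=\{[v^4](gE):g\in\mathcal J\}$. Then $K$ is an ideal of $\QQ[u_1,\dots,u_m,r]$, and we must show that $U^4\in K$. Note that
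$$E\equiv rU-\Big(U+\sum_{i=1}^m\frac{rU}{u_i}\Big)v\pmod{v^2}.$$
Taking $u_{j+1}^3$ from $J_j$ for $j<m$, and $v^3$ from $J_m$, we get $v^3U^3\in\mathcal J$. Therefore
\begin{equation}\label{eq-first}
U^4+\sum_{i=1}^m\frac{rU^4}{u_i}\in K.
\end{equation}

Suppose first that $v\in J_k$ for some $k$. Fix $i\in\{1,\dots,m\}$, and take $v$ from $J_k$. Take $v^3$ from $J_m$ if $k<i$, and from $J_0$ if $k\ge i$. Match the remaining $m-1$ ideals with the variables $u_l$, $l\in\{1,\dots,m\}-\{i\}$, both in increasing order of index. Each $J_j$ is matched with $u_j$ or $u_{j+1}$, and we take the cube of that variable. This shows that $v^4U^3/u_i^3\in\mathcal J$, and so $rU^4/u_i^3\in K$. As this holds for every $i$, \eqref{eq-first} gives $U^4\in K$.

We may now assume that every $J_j$ satisfies (G1) and (G2) with respect to $v$. Let $\bar J_j$ be the image of $J_j$ under the substitution $v=0$. Since $v^4\in J_0$, we have
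\begin{equation}\label{eq-level}
rU\cdot\bar J_1\bar J_2\cdots\bar J_m\subseteq K.
\end{equation}
We also claim that
\begin{equation}\label{eq-flow}
\text{every monomial $M$ dividing $U^3$ with $\deg M\ge3m-3$ lies in $\bar J_1\cdots\bar J_{m-1}$.}
\end{equation}
To see this, assume $\deg M=3m-3$. List the factors of $M$ in non-decreasing order of index, and cut the list into $m-1$ consecutive triples. At most $3(j-1)$ factors have index less than $j$, and at least $3j$ factors have index at most $j+1$. So the $j$th triple involves only $u_j$ and $u_{j+1}$, and its product lies in $\bar J_j$ by (G1). This proves \eqref{eq-flow}.

Now apply (G2) to $J_m$. If $u_m^2\in\bar J_m$, then \eqref{eq-flow} with $M=U^3/(u_iu_m^2)$ gives $U^3/u_i\in\bar J_1\cdots\bar J_m$ for each $i\in\{1,\dots,m\}$. By \eqref{eq-level}, $rU^4/u_i\in K$. Again \eqref{eq-first} gives $U^4\in K$.

Otherwise $r\in J_m$ or $h_2(v,r)\in J_m$. Put $e=1$ in the first case and $e=2$ in the second. In both cases
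$$r^e\in\bar J_m\qquad\text{and}\qquad v^{3-e}h_e(v,r)\in J_m,$$
where for $e=1$ we also use $v^3\in J_m$. So $g=v^{3-e}h_e(v,r)U^3$ lies in $\mathcal J$. Since $(r-v)h_e(v,r)=r^{e+1}-v^{e+1}$, we have
$$gE=\big(v^{3-e}r^{e+1}-v^4\big)\,U^3\prod_{i=1}^m(u_i-v),$$
and hence
$$[v^4](gE)=-U^4+(-1)^{e+1}\sum_{\substack{X\subseteq\{1,\dots,m\}\\|X|=e+1}}rU\cdot r^e\cdot\frac{U^3}{\prod_{i\in X}u_i}.$$
As $e+1\le3$, each term of the sum lies in $K$ by \eqref{eq-level} and \eqref{eq-flow}. Thus $U^4\in K$.
\end{proof}

We prove Lemma \ref{lem-plane} by induction on $|V(\Gamma)|$. If $\Gamma=K_2$, take $g=1$. If $\Gamma$ is a triangle $v_1v_2v$, then (F1) gives $g\equiv v^3\pmod{(v_1,v_2)}$ in the ideal of the finite face, and $v^5$ occurs in $g(v-v_1)(v-v_2)$. Assume that $\Gamma$ is neither of these graphs.

\medskip\noindent{\bf Case 1} $\Gamma$ is 3-connected.\medskip

Let $C$ be the boundary cycle of the infinite face, and let $v\neq v_2$ be the other neighbour of $v_1$ on $C$. List the neighbours of $v$ in cyclic order as $u_0=v_1,u_1,\dots,u_m,u_{m+1}$, with $vu_{m+1}\in E(C)$. Then $m\ge1$. For $0\le j\le m$, let $\theta_j$ be the finite face between $vu_j$ and $vu_{j+1}$, and put $W_j=V(\theta_j)-\{v,u_j,u_{j+1}\}$.

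In a 3-connected plane graph, the boundaries of two faces meet in at most a vertex or an edge. Hence no $\theta_j$ has the root edge on its boundary, and the sets $V(C)$, $\{u_1,\dots,u_m\}$, $W_0,\dots,W_m$ are pairwise disjoint. By (F2), the ideal
$$J_j=\Big\{g\in\QQ[v,u_j,u_{j+1}]:\ g\prod_{w\in W_j}w^4\in I_{\theta_j}\Big\}$$
is good. Take $g$, $U$ and $E$ from Lemma \ref{lem-fan}, and put $\omega=\prod_j\prod_{w\in W_j}w^4$. Then $g\omega\in I_{\theta_0}\cdots I_{\theta_m}$.

The finite faces of $\Gamma'=\Gamma-v$ are the finite faces of $\Gamma$ other than the $\theta_j$. By induction there is $g'$, in the product of their ideals and not involving $v$, such that a monomial $M$ admissible for $\Gamma'$ occurs in $F'=g'P_{\Gamma'-v_1v_2}$. We have
$$g'g\omega\,P_{\Gamma-v_1v_2}=\pm F'\,\omega\,(v_1-v)\,gE.$$
After setting $v_1=0$, the coefficient of $v^5$ in this polynomial is $\pm F'|_{v_1=0}\,\omega U^4$. So the monomial $v^5\omega U^4M$ occurs in it.

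The vertices $u_1,\dots,u_m$ and the vertices of the sets $W_j$ lie on the infinite face of $\Gamma'$, but not on $C$. Their exponents are at most $5+4=9$. The exponent of $v$ is $5$, and all other exponents are as in $M$. So this monomial is admissible for $\Gamma$.

\medskip
In the two remaining cases we split $V(\Gamma)$ into $V(\Gamma_1)$ and a set $X$, where $\Gamma_1=\Gamma-X$ is connected and contains the root edge. The set $X$ will lie in a single face of $\Gamma_1$. If this face is finite we give it the ideal $(1)$, and the other finite faces of $\Gamma_1$ keep their ideals. By induction, there is $g_1$ in the product of these ideals such that a monomial admissible for $\Gamma_1$, and hence for $\Gamma$, occurs in $F_1=g_1P_{\Gamma_1-v_1v_2}$.

Let $\Gamma_2$ be the graph formed by the edges with at least one end in $X$. It suffices to find $g_2$, in the product of the ideals of the finite faces of $\Gamma$ incident with $X$, with the following property:
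\begin{enumerate}
\item[($*$)] some monomial $M_2$ in the variables $X$, admissible for $\Gamma$, occurs in $F_2=g_2P_{\Gamma_2}$.
\end{enumerate}
Indeed, let $M_1$ be a monomial of least degree among those that occur in $F_1$ and are admissible for $\Gamma$. No proper divisor of $M_1$ occurs in $F_1$, and $F_1$ involves no variable of $X$. So the coefficient of $M_1M_2$ in $F_1F_2$ is the product of the coefficients of $M_1$ in $F_1$ and of $M_2$ in $F_2$, which is non-zero. Thus $g=g_1g_2$ is as required.

\medskip\noindent{\bf Case 2} $\Gamma$ has a cut-vertex.\medskip

There are a cut-vertex $a$, a face $\theta$, and a simple closed curve through $a$ and otherwise contained in $\theta$, with edges of $\Gamma$ on both sides. Let $X$ be the set of vertices lying strictly on the side that does not contain the root edge. The infinite face of $\Gamma_2$ contains $\theta$, and the finite faces of $\Gamma_2$ are the other faces of $\Gamma$ incident with $X$. Put $Y=V(\theta)\cap X$.

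Apply the induction hypothesis to $\Gamma_2$, with an edge $ab$ on its infinite face as root edge. We get $g_2'$ and a monomial $M'$, admissible for $\Gamma_2$, that occurs in $g_2'P_{\Gamma_2-ab}$. Then $bM'$ occurs in $g_2'P_{\Gamma_2}$. It involves only variables of $X$, and its exponents on $Y$ are at most $5$.

If $\theta$ is the infinite face of $\Gamma$, then $g_2=g_2'$ satisfies ($*$). Otherwise no vertex of $X$ is on the infinite face of $\Gamma$. By (F1), there is $h\in I_\theta$ with $h\equiv\prod_{y\in Y}y^4$ modulo $(V(\Gamma_1))$. Then $g_2=hg_2'$ satisfies ($*$), with $M_2=bM'\prod_{y\in Y}y^4$.

\medskip\noindent{\bf Case 3} $\Gamma$ is 2-connected and has a 2-cut $\{a,b\}$.\medskip

Let $X$ be the vertex set of a component of $\Gamma-\{a,b\}$ that contains neither $v_1$ nor $v_2$. There is a simple closed curve that meets $\Gamma$ only in $a$ and $b$, with $\Gamma_1$ on one side and $\Gamma_2$ on the other. It passes through two distinct faces $\theta$ and $\theta'$, and we may assume that $\theta$ is finite. Put $Y=V(\theta')\cap X$.

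The graph $\Gamma_2$ has no edge $ab$. Let $\Gamma_2^+$ be obtained from it by adding a root edge $ab$ along the arc of the curve in $\theta$. The infinite face of $\Gamma_2^+$ contains $\theta'$, and its vertex set is $Y\cup\{a,b\}$. The finite faces of $\Gamma_2^+$ are the faces of $\Gamma$ incident with $X$ other than $\theta$ and $\theta'$, together with a face $\theta_2\subseteq\theta$ that has the root edge on its boundary.

Give $\theta_2$ the ideal obtained from $I_\theta$ by setting the variables of $V(\theta)-V(\theta_2)$ equal to zero. This ideal inherits (F1), and (F2) is not required for $\theta_2$. So the induction hypothesis applies to $\Gamma_2^+$. Lift the factors from the ideal of $\theta_2$ back to $I_\theta$. This changes only terms involving variables of $V(\Gamma_1)$. We obtain $g_2'$, in the product of the ideals of the faces incident with $X$ other than $\theta'$, and a monomial $M'$ in the variables $X$ that occurs in $g_2'P_{\Gamma_2}$. The exponents of $M'$ are at most $5$ on $Y$ and at most $9$ elsewhere.

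If $\theta'$ is the infinite face of $\Gamma$, then $g_2=g_2'$ satisfies ($*$). Otherwise no vertex of $X$ is on the infinite face of $\Gamma$. By (F1), there is $h\in I_{\theta'}$ with $h\equiv\prod_{y\in Y}y^4$ modulo $(V(\Gamma_1))$, and $g_2=hg_2'$ satisfies ($*$).

\medskip
This proves Lemma \ref{lem-plane}, and with it Theorem \ref{thm-main}. Corollary \ref{cor-main} follows from Theorems \ref{thm-main} and \ref{thm-example}, since $f$-AT implies $f$-paintable, and $f$-paintable implies $f$-choosable.

\begin{thebibliography}{99}
\bibitem{XZZZ} Xu, Zhou, Zhu and Zhu, reference 10 of \cite{Zhou}. The result is quoted here from the introduction of \cite{Zhou}.
\end{thebibliography}

\end{document}
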